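# A two-sided Halin grid theorem for digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Heuer, and independently Reich, proved that an end of a digraph with infinitely many disjoint rays contains a subdivided bidirected quarter-grid, and dually for anti-rays. We extend this theorem to rays and anti-rays simultaneously. Exactly two further grids are needed, a half-grid and a cylinder. We also strengthen Reich's version with prescribed rays to one that uses every member of a given countable family. Finally, we show that "infinitely many" cannot be weakened to "arbitrarily many" in the two-sided theorem. Our example proves that the directed double ray is not ubiquitous, answering questions of Gut–Krill–Reich, Hamann–Heuer and Bowler–Carmesin–Pott.

## 1. Introduction

Paths and cycles are directed, and disjoint means vertex-disjoint. A *ray* is a one-way infinite path directed away from its root, and an *anti-ray* is one directed towards its root. These are the two *kinds* of *lines*. On a line of either kind, the words "first", "last", "initial" and "tail" refer to the order starting at the root.

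Following Zuther [13], two lines are *equivalent* if there are infinitely many disjoint paths from each to the other. The equivalence classes are the *ends*. A *system* is a countable set of pairwise disjoint lines in one end.

### Known results

Let $\mathbf Q$ be the bidirected quarter-grid of [6]. It consists of disjoint rays $R_1,R_2,\dots$, its columns, with consecutive columns joined by infinitely many disjoint arcs in each direction. Let $\mathbf Q^{\rm rev}$ be its reverse. The directed form of Halin's grid theorem [5] is the following.

**Theorem A** (Hamann–Heuer [6, Theorem 1.2]; Reich [11]). *If an end $\omega$ of a digraph $D$ contains infinitely many disjoint rays, then $D$ contains a subdivision of $\mathbf Q$ with all its rays in $\omega$. The same holds for anti-rays and $\mathbf Q^{\rm rev}$.*

The strongest version known to us is Reich's, which extends a theorem of Kurkofka, Melcher and Pitz [10].

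**Theorem B** (Reich [11]). *For every infinite family of disjoint equivalent rays there is a subdivided bidirected, ascending cyclic or descending cyclic quarter-grid whose columns belong to the family. The dual holds for anti-rays.*

For ends of finite degree, Zhu and Lyu [12] determined the exact degree that forces a hexagonal grid of given width.

All these results treat one kind of line at a time. As noted in [7], the usual rerouting by Menger's theorem does not apply to both kinds at once. Theorem B may also discard almost all of the given family. We remove both restrictions.

### The grids

Take a countable set of *columns*, each declared to be a ray column or an anti-ray column. A *rung sequence* is a sequence $e_1,e_2,\dots$ of ordered pairs $ij$ of distinct columns in which every column occurs infinitely often. Its *grid* has a vertex $(i,t)$ whenever $i$ occurs in $e_t$, and a *rung* $(i,t)\to(j,t)$ whenever $e_t=ij$. The vertices of each column are joined, in order of $t$, into a line of the declared kind.

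For ray columns $x_1,x_2,\dots$ and anti-ray columns $y_1,y_2,\dots$, put
$$E_n=(x_nx_{n-1},\dots,x_2x_1,\ \ y_{n-1}y_n,\dots,y_1y_2,\ \ x_1y_1),$$
$$E'_n=(y_1x_1,\ \ y_2y_1,\dots,y_ny_{n-1},\ \ x_1x_2,\dots,x_{n-1}x_n).$$
Together with column arcs, $E_n$ forms a path across $x_n,\dots,x_1,y_1,\dots,y_n$, and $E'_n$ forms a path across the same columns in the opposite direction.

* The *two-sided half-grid* $\mathbf H$ has rung sequence $E'_1,E_1,E'_2,E_2,\dots$.
* The *two-sided cylinder* $\mathbf C$ has rung sequence $y_1x_1,E_1,y_2x_2,E_2,\dots$.

Thus $\mathbf C$ is an infinite relative of the cylindrical grid of [9].

A *tree order* is a partial order with a least element, its root, in which the elements below any given element form a chain. These chains need not be well-ordered. Let $<_+$ and $<_-$ be tree orders on $\{0,1,2,\dots\}$ with root $0$. For $1\le i\le n$, let $\operatorname{par}^\pm_n(i)$ be the $<_\pm$-greatest element of $\{0,\dots,n\}$ strictly below $i$. A *two-tree grid* has columns $0,1,2,\dots$, of any kinds, and its rung sequence consists of rounds $n=1,2,\dots$. Round $n$ consists of $n$ copies of the list
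$$(\operatorname{par}^+_n(i),\,i),\quad (i,\,\operatorname{par}^-_n(i))\qquad(i=1,\dots,n).$$

### New results

**Theorem 1.**

(a) *Let $\mathcal L$ be an infinite set of disjoint lines in an end $\omega$ of a digraph $D$. Then $D$ contains a subdivision of one of $\mathbf Q,\mathbf Q^{\rm rev},\mathbf H,\mathbf C$, with all its lines in $\omega$, that has infinitely many columns of each kind occurring infinitely often in $\mathcal L$.*

(b) *Neither of $\mathbf H$ and $\mathbf C$ contains a subdivision of the other. In $\mathbf C$, every subdivision of $\mathbf Q$ meets every anti-ray.*

When only one kind occurs infinitely often, (a) is Theorem A. The new case gives a characterisation: an end contains infinitely many rays and infinitely many anti-rays, all pairwise disjoint, if and only if it contains the lines of a subdivided $\mathbf H$ or $\mathbf C$. By (b), both grids are needed, and one cannot ask instead for disjoint subdivisions of $\mathbf Q$ and $\mathbf Q^{\rm rev}$.

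The next result strengthens Theorem B, already for rays alone.

**Theorem 2.**

(a) *Disjoint lines $L_0,L_1,\dots$ of $D$ lie in one end if and only if $D$ contains a subdivided two-tree grid whose $i$-th column is a tail of $L_i$ for every $i$.*

(b) *For each $k$ there is a finite list of two-tree grids with the following property. If a system $\mathcal L$ in $D$ is partitioned into $k$ infinite classes, then $D$ contains a subdivision of a grid from the list whose columns are tails of members of $\mathcal L$, infinitely many from each class.*

In Theorem A it suffices to have $n$ disjoint rays in $\omega$ for every $n$ [7, Theorem 3.1]. The two-sided analogue of this is false.

**Theorem 3.** *There is a planar digraph $D$ of maximum total degree $3$ with an end $\omega$ such that:*

1. *for every $n$, there are $n$ disjoint directed double rays in $D$ with all their tails in $\omega$;*
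2. *there is no anti-ray $A$ for which $D-A$ contains infinitely many disjoint rays.*

A digraph $G$ is *ubiquitous* if every digraph containing $n$ disjoint copies of $G$ for all $n$ contains infinitely many disjoint copies. Theorem 3 answers three questions negatively.

* The directed double ray is not ubiquitous [3, Problem 1.3]. This was the case left open by [4, Theorem 1.3], so an oriented double ray is ubiquitous exactly when it has a finite odd number of turns.
* The disjoint union of a ray and an anti-ray is not ubiquitous, even within one end ([7, Problem 4.2]; see also [8]).
* Arbitrarily many edge-disjoint directed double rays do not force infinitely many [1, Section 6]. Indeed, in maximum degree $3$, edge-disjoint double rays are disjoint.

We use ray digraphs as in [5, 6, 11]. Section 4 adapts the pebble-pushing method of [2], whose directed version for finitely many rays appears in [12].

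## 2. Connections between lines

Let $L,M$ be distinct members of a system $\mathcal L$, and let $S\subseteq\mathcal L$ be finite. Write $L\to_S M$ if, for every finite vertex set $X$, some path from $L$ to $M$ avoids $X$ and all lines in $S\setminus\{L,M\}$. We may take this path to meet $L\cup M$ only in its ends. The relation persists when $S$ is made smaller.

**Lemma 4.** *If $L\to_S K\to_S M$, where $K\notin S$ and $L\ne M$, then $L\to_S M$.*

*Proof.* Given $X$, take a tail $K'$ of $K$ avoiding $X$. As in the definition, choose a path from $L$ to a vertex $u\in K'$ and a path from a vertex $v\in K'$ to $M$, both avoiding $X$. Either of $u,v$ can be chosen arbitrarily far out, so we can arrange that $K'$ contains a path from $u$ to $v$. The resulting walk contains the required path. ∎

**Lemma 5.** *Let $e_1,e_2,\dots$ be a rung sequence. Let $(L_i)$ be a system indexed by its columns, each line being of the declared kind. Let $S_t$ consist of the lines whose columns occur in $e_1,\dots,e_t$. If $L_i\to_{S_t}L_j$ whenever $e_t=ij$, then $D$ contains a subdivision of the grid in which each column $i$ is a tail of $L_i$.*

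*Proof.* For $t=1,2,\dots$ and $e_t=ij$, choose a path $P_t$ from $L_i$ to $L_j$ that meets $\bigcup S_t$ only in its ends. Choose it to avoid the earlier paths, and also the initial segment of each line up to its last vertex on an earlier path. This excludes only finitely many vertices.

The paths are disjoint, and their ends occur on each $L_i$ in the correct order. Any other intersection of some $P_t$ with $L_i$ arises before $i$ first occurs in the sequence, so it precedes the first rung on $L_i$. Delete the part of each $L_i$ before its first rung. ∎

## 3. Two tree orders

**Lemma 6.** *Let $\mathcal L$ be a system and $r\in\mathcal L$. There are tree orders $<_+$ and $<_-$ on $\mathcal L$, both with root $r$, such that for every finite $S\subseteq\mathcal L$:*

* (T+) *if $K<_+L$ and no member of $S$ lies strictly between them in $<_+$, then $K\to_S L$;*
* (T−) *if $K<_-L$ and no member of $S$ lies strictly between them in $<_-$, then $L\to_S K$.*

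*Proof.* For finite $F\subseteq \mathcal L$, let $\Gamma_F$ be the digraph on $F$ with arc relation $\to_F$. We first show that it is strongly connected. For each ordered pair that is not an arc, fix a finite vertex set witnessing this, and let $X$ be the union of these sets. Given $L,M\in F$, take a path from $L$ to $M$ avoiding $X$. Any two consecutive visits of this path to $\bigcup F$ lie on the same line or on two lines forming an arc of $\Gamma_F$. This gives a walk from $L$ to $M$ in $\Gamma_F$.

Exhaust $\mathcal L$ by finite sets $F_1\subseteq F_2\subseteq\cdots$ containing $r$. In each $\Gamma_{F_n}$ choose a spanning out-tree and a spanning in-tree rooted at $r$. By a diagonal argument, pass to a subsequence along which both ancestor relations are eventually constant on every pair of lines. Their limits are tree orders: $<_+$ for the out-trees and $<_-$ for the in-trees.

Under the hypothesis of (T+), for large $n$ we have $S\subseteq F_n$, and the out-tree contains a path from $K$ to $L$ with no inner vertex in $S$. Repeated use of Lemma 4 gives $K\to_S L$. The proof of (T−) is the same. ∎

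We use Ramsey's theorem in the following form.

**(R)** *Given disjoint infinite sets $\mathcal L_c\subseteq\mathcal L\setminus\{r\}$ for $c\in\mathbb Z_k$, there are distinct lines $L_i\in\mathcal L_{i\bmod k}$, $i\ge1$, such that for $i<j$ the relations between $L_i$ and $L_j$ in both orders depend only on $i$ and $j$ modulo $k$.*

To see this, enumerate $\mathcal L_c$ as $L_{c,1},L_{c,2},\dots$. Colour each pair $m<m'$ by the relations between $L_{c,m}$ and $L_{c',m'}$ for all $c,c'$. Take a monochromatic set $m_1<m_2<\cdots$ and put $L_i=L_{i\bmod k,\,m_i}$.

**Proof of Theorem 2.** (a) If the lines lie in one end, apply Lemma 6 with $r=L_0$. Properties (T+) and (T−) give the hypothesis of Lemma 5 for the resulting two-tree grid.

Conversely, consider a two-tree grid and let $1\le i\le n$. The tree defined by $\operatorname{par}_n^+$ has a path from $0$ to $i$ with at most $n$ arcs. Follow the corresponding rungs in round $n$. At an intermediate ray column, proceed to the next copy of the list; at an intermediate anti-ray column, proceed to the previous copy. With a suitable starting copy, the $n$ copies suffice. So round $n$ contains a path from column $0$ to column $i$, and likewise a path back. Paths in different rounds are disjoint, so all columns are equivalent.

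(b) Apply Lemma 6 with any root $L_0=r$. Thin out each class so that it omits $r$ and has only one kind of line, and apply (R). The restricted orders on $L_0,L_1,\dots$ are tree orders satisfying (T+) and (T−). There are only finitely many possibilities for these orders and for the kinds of the lines. Apply Lemma 5. ∎

Call a sequence *ascending* in $<_+$ if it is $<_+$-increasing, and *ascending* in $<_-$ if it is $<_-$-decreasing. Call it *descending* in an order if the opposite inequalities hold. These words record the direction in which Lemma 6 supplies paths.

**Remark (recovering Theorem B).** Apply (R) with $k=1$, and let $S=\{c_1,\dots,c_n\}$ be a subsequence with $n\ge2$.

* If the sequence is ascending in one order and descending in the other, then $c_i\to_S c_{i+1}\to_S c_i$ for all $i<n$.
* If it is descending in neither order, then $c_n\to_S r\to_S c_1$. Also $c_i\to_S c_{i+1}$, either along an ascending chain or, for two antichains, through $r$. So $c_1\dots c_nc_1$ is a cycle of $\to_S$.
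* If it is ascending in neither order, we get the reverse cycle.

Lemma 5 now gives Reich's three grids. Since these relations hold for every subsequence, each new column can be chosen to miss all earlier rungs, so the whole rays can be kept.

## 4. Moving lines

A *play* on a system $\mathcal L$ starts with no tokens and has infinitely many steps. Let $S$ be the set of currently occupied lines. Each step does one of the following.

* It places a new token on an unoccupied line.
* It moves a token from its line $L$ to an unoccupied line $M$ of the same kind. For rays this requires $L\to_S M$. For anti-rays it requires $M\to_S L$.

Write $\pi_t(p)$ for the line occupied by token $p$ after step $t$.

**Lemma 7.** *For every play there is a system $(L_p)$, indexed by the tokens and lying in the same end as $\mathcal L$, with the following properties. Each $L_p$ has the same kind as the lines visited by $p$. If $p\ne q$ are tokens, $U$ is a finite set of tokens, and $\pi_t(p)\to_{\pi_t(U)}\pi_t(q)$ for infinitely many $t$, then $L_p\to_{\{L_u:\,u\in U\}}L_q$.*

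*Proof.* Fix $K\in\mathcal L$. We construct finite vertex sets $\emptyset=X_0\subseteq X_1\subseteq\cdots$. For the tokens present after step $t$, we also construct disjoint lines $L_p^t$ such that $L_p^t$ shares a tail with $\pi_t(p)$. We maintain the following condition.

$(*)$ If $p$ is placed at step $t$, then $L_p^t$ avoids $X_{t-1}$. Otherwise $L_p^{t-1}$ and $L_p^t$ have a common initial segment outside which neither meets $X_{t-1}$.

Suppose step $t$ puts $p$ on $M$. Since $M$ was unoccupied, it has a tail $M'$ avoiding $X_{t-1}$ and all the lines $L_q^{t-1}$. If $p$ is new, let $L_p^t=M'$.

If $p$ moves from $L$, let $L'$ be a common tail of $L$ and $L_p^{t-1}$ avoiding $X_{t-1}$. Each $L_q^{t-1}$ has only finitely many vertices outside $\pi_{t-1}(q)$. Since the move is legal, there is therefore a path between $L'$ and $M'$, in the appropriate direction, that avoids $X_{t-1}$ and meets $M\cup\bigcup_qL_q^{t-1}$ only in its ends. Obtain $L_p^t$ by rerouting $L_p^{t-1}$ along this path onto $M'$. In both cases the other lines stay unchanged.

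Next choose finitely many *witness paths*, all avoiding $X_{t-1}$:

* for each present token $p$, a path from $L_p^t$ to $K$ and a path from $K$ to $L_p^t$;
* for all $p,q,U$ among the present tokens with $\pi_t(p)\to_{\pi_t(U)}\pi_t(q)$, a path from $L_p^t$ to $L_q^t$ avoiding $L_u^t$ for every $u\in U\setminus\{p,q\}$.

Form $X_t$ by adding to $X_{t-1}$ these paths and the first $t$ vertices of each $L_p^t$.

By $(*)$, the lines $L_p^t$ converge, on longer and longer initial segments, to disjoint lines $L_p$. Moreover $L_p\cap X_t=L_p^t\cap X_t$ whenever $p$ is present after step $t$. The witnesses chosen at step $t$ lie in $X_t\setminus X_{t-1}$. Hence they remain valid for the limit lines, and witnesses from different steps are disjoint. This proves both the equivalence with $K$ and the asserted relations. ∎

## 5. Proof of Theorem 1(a)

By Theorem A, we may assume that $\mathcal L$ is a system with infinitely many lines of each kind.

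Consider a system of rays $a_1,a_2,\dots$ and anti-rays $b_1,b_2,\dots$, and put $S_n=\{a_1,b_1,\dots,a_n,b_n\}$. Call the system *linear* if, for every $n$, consecutive terms of
$$a_n,\dots,a_1,b_1,\dots,b_n$$
are related by $\to_{S_n}$ in both directions. Call it *cyclic* if, for every $n$, the relation $\to_{S_n}$ contains the cycle
$$a_n\to\cdots\to a_1\to b_1\to\cdots\to b_n\to a_n .$$
By Lemma 5, a linear system gives a subdivision of $\mathbf H$, and a cyclic system gives one of $\mathbf C$.

In both grids, the vertices of the $n$-th block of rungs ($E_n',E_n$ or $y_nx_n,E_n$) form a cycle $Z_n$ meeting $x_1$. These cycles partition the vertex set. Every line in a subdivision therefore meets infinitely many of them and is equivalent to $x_1$. So it suffices to find a linear or cyclic system in $\omega$.

Both notions are preserved by reversing all arcs of $D$ and exchanging the letters $a$ and $b$. We call this symmetry *duality*.

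### Step 1. A homogeneous sequence

Fix $r\in\mathcal L$ and the orders of Lemma 6. By (R), there is a sequence
$$a_1,b_1,a_2,b_2,\dots$$
of rays $a_i$ and anti-rays $b_i$, different from $r$, in which the order relations between two terms depend only on their kinds and on which comes first. In Steps 1–3, *earlier* and *later* refer to this sequence. In each order, each of $(a_i)$ and $(b_i)$ is an antichain, ascending or descending.

Let $c\in\{a,b\}$ and $i<j$. A term that is earlier than both $c_i$ and $c_j$, or later than both, has the same order relations to both. So it lies between them in neither order. Lemma 6 gives:

**(H)** *Let $S$ be a finite set of terms, none strictly between $c_i$ and $c_j$ in the sequence. If $c_1,c_2,\dots$ is ascending in some order, then $c_i\to_S c_j$. If it is descending in some order, then $c_j\to_S c_i$.*

Say that $a$ *shields* $b$ in an order if every $a$-term is below every later $b$-term. Define "$b$ shields $a$" symmetrically. By homogeneity, one instance of such a relation implies all.

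* The anti-rays are *mobile* if $(b_i)$ is descending in some order, or $a$ shields $b$ in neither order.
* The rays are *mobile* if $(a_i)$ is ascending in some order, or $b$ shields $a$ in neither order.

Duality exchanges the two orders and, after dropping the first term of the sequence, these two notions.

### Step 2. If neither kind is mobile, the system is cyclic

Here $(a_i)$ is ascending in neither order, $(b_i)$ is descending in neither, and each letter shields the other in some order.

In an order where $a$ shields $b$, both $a_1$ and $a_2$ lie below $b_2$. So $(a_i)$ is a chain there, and it is descending. Likewise $(b_i)$ is ascending in an order where $b$ shields $a$. The letters cannot shield each other in the same order, since $a_1<b_1<a_2<b_2$ would make both sequences ascending or both descending.

Let $S=S_n$. In the order where $a$ shields $b$, we have $a_i<b_i$ but not $b_i<a_{i+1}$. Thus $b_i$ does not lie between $a_i$ and $a_{i+1}$ in this order, and by Step 1 no other term does. Hence $a_{i+1}\to_S a_i$. Similarly $b_i\to_S b_{i+1}$. It remains to prove $a_1\to_S b_1$ and $b_n\to_S a_n$.

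*Suppose $a$ shields $b$ in $<_+$.* Then $a_n<_+\dots<_+a_1<_+b_j$ for all $j$, and no $b_j$ is $<_+$-below $b_1$. So $a_1\to_S b_1$ and $r\to_S a_n$. In $<_-$, no member of $S$ is below $b_n$, because $(b_i)$ is not descending and $a$ does not shield $b$ there. So $b_n\to_S r$, and Lemma 4 gives $b_n\to_S a_n$.

*Suppose $a$ shields $b$ in $<_-$.* Then $a_1<_-\dots<_-a_n<_-b_n$, and no $b_i$ with $i<n$ is $<_-$-below $b_n$. So $b_n\to_S a_n$. As $a_1$ is the $<_-$-least term, $a_1\to_S r$. In $<_+$, the term $b_1$ is below all later terms and is not above $a_1$. So $r\to_S b_1$, and Lemma 4 gives $a_1\to_S b_1$.

By duality, we may now assume that the anti-rays are mobile.

### Step 3. Separating the two kinds

Define five *shapes* for a finite sequence $c_1,\dots,c_n$.

| shape | required arcs, for $i<n$ | entries | exits |
|---|---|---|---|
| up | $c_i\to c_{i+1}$ | $c_1$ | $c_n$ |
| down | $c_{i+1}\to c_i$ | $c_n$ | $c_1$ |
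| low | both of the above | $c_1$ | $c_1$ |
| high | both of the above | $c_n$ | $c_n$ |
| star | none | all | all |

Let $\mathcal A$ be a finite nonempty set of rays and $\mathcal B$ a finite nonempty set of anti-rays, each ordered by index. The pair $(\mathcal A,\mathcal B)$ has *type* $(\sigma,\tau)$ if $\to_{\mathcal A\cup\mathcal B}$ contains

* the arcs required by shape $\sigma$ on $\mathcal A$ and by shape $\tau$ on $\mathcal B$, and
* an arc from every exit of either set to every entry of the other.

A system consisting of an infinite sequence of rays and an infinite sequence of anti-rays has type $(\sigma,\tau)$ if all its pairs do. We shall find a system in $\omega$ that has a type.

Call a pair *separated* if all of $\mathcal A$ is earlier than all of $\mathcal B$.

**Claim.** *All separated pairs have a common type $(\sigma,\tau)$.*

*Proof.* In each order, either one of $\mathcal A,\mathcal B$ lies entirely below the other, or no member of $\mathcal A$ is comparable with a member of $\mathcal B$. Which alternative holds is independent of the pair. Lemma 6 gives the following arcs of $\to_{\mathcal A\cup\mathcal B}$.

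* If $\mathcal A<_+\mathcal B$, every $<_+$-maximal member of $\mathcal A$ has an arc to every $<_+$-minimal member of $\mathcal B$.
* Otherwise, if $\mathcal B<_-\mathcal A$, every $<_-$-minimal member of $\mathcal A$ has an arc to every $<_-$-maximal member of $\mathcal B$.
* Otherwise, every $<_-$-minimal member of $\mathcal A$ has an arc to every $<_+$-minimal member of $\mathcal B$, by Lemma 4 with $K=r$.

In each case we have all arcs from a set $\operatorname{Out}(\mathcal A)$ to a set $\operatorname{In}(\mathcal B)$. Exchanging the roles of the two sets defines $\operatorname{Out}(\mathcal B)$ and $\operatorname{In}(\mathcal A)$. Each Out is the set of $<_+$-maximal or of $<_-$-minimal members. Each In is the set of $<_+$-minimal or of $<_-$-maximal members.

If $(a_i)$ is an antichain in both orders, then $\operatorname{In}(\mathcal A)=\operatorname{Out}(\mathcal A)=\mathcal A$, and we take $\sigma=$ star. If it is ascending in some order and descending in neither, then $\operatorname{In}(\mathcal A)$ contains the first member of $\mathcal A$ and $\operatorname{Out}(\mathcal A)$ contains the last. By (H) we may take $\sigma=$ up. The symmetric case gives down.

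Finally, suppose $(a_i)$ is ascending in one order and descending in the other. Then (H) gives arcs in both directions along $\mathcal A$. Each of $\operatorname{In}(\mathcal A)$ and $\operatorname{Out}(\mathcal A)$ consists of the first member or of the last member, independently of the pair. The four possibilities give up, down, low and high.

The shape $\tau$ is found in the same way. ∎

We now play with tokens $p_i$ on rays and $q_i$ on anti-rays. At the end of stage $n$, each $p_i$ with $i\le n$ is on $a_i$, and $q_1,\dots,q_n$ occupy $b$-terms later than $a_n$, in increasing order. Stage 1 places $p_1$ on $a_1$ and $q_1$ on $b_1$.

For stage $n+1$, choose $b$-terms $M_1,\dots,M_{n+1}$ in increasing order, all later than $a_{n+1}$ and than all occupied terms. Move each $q_i$ with $i\le n$ to $M_i$, as follows.

* If $(b_i)$ is descending in some order, move $q_n,\dots,q_1$ in this order. Each move is legal by (H).
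* Otherwise mobility says that $a$ shields $b$ in neither order. Move $q_1,\dots,q_n$ in this order. Each move goes from the earliest occupied $b$-term $L$ to a $b$-term $M$ later than all occupied terms. No occupied term is $<_-$-below $M$ or $<_+$-below $L$. So $M\to_S r\to_S L$ for the occupied set $S$, and the move is legal by Lemma 4.

Then place $p_{n+1}$ on $a_{n+1}$ and $q_{n+1}$ on $M_{n+1}$.

At the end of each stage, any nonempty sets of $p$-tokens and $q$-tokens occupy a separated pair, in the order of their indices. Lemma 7 therefore yields a system of type $(\sigma,\tau)$ in $\omega$.

### Step 4. Reducing the type

From now on $(a_i),(b_i)$ denotes a system of type $(\sigma,\tau)$ in $\omega$. The tree orders are no longer needed. Duality exchanges the two coordinates of the type, and exchanges up with down.

**(i)** *We can change $\sigma$ from up to down, or from high to low, keeping $\tau$.*

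Let $q_i$ stay on $b_i$. At the end of stage $n$, let $p_n,\dots,p_1$ occupy $a_1,\dots,a_n$, respectively. In the next stage move $p_1,\dots,p_n$, in this order, each from its line $a_j$ to $a_{j+1}$. These moves are legal because $\sigma$ requires the arcs $a_j\to a_{j+1}$. Then place $p_{n+1}$ on $a_1$ and $q_{n+1}$ on $b_{n+1}$. The order of the $p$-tokens is the reverse of the order of their lines, so Lemma 7 gives the asserted type.

By (i) and its dual, we may assume that $\sigma\in\{\text{down, low, star}\}$ and $\tau\in\{\text{up, low, star}\}$. A system of type (down, up) is cyclic, so assume the type is different.

**(ii)** *If $\tau\in\{\text{low, star}\}$, we can change $\sigma$ from down to star, keeping $\tau$.*

Let $q_i$ stay on $b_{i+1}$, so that $b_1$ is never occupied. Note that $b_1$ is an entry and an exit of every finite set of anti-rays containing it. Let $L$ be the occupied ray of least index, and let $M$ be a ray of greater index than all occupied rays. Then $L\to_S b_1\to_S M$ for the occupied set $S$. By Lemma 4, the token on $L$ may move to $M$.

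In stage $n$, place $q_n$, place $p_n$ on any unoccupied ray, and make $n$ such moves. Each $p$-token is then infinitely often on the occupied ray of least index, and infinitely often on the one of greatest index. So within any fixed finite set of $p$-tokens, each is infinitely often at the exit and infinitely often at the entry. Lemma 7 gives type $(\text{star},\tau)$.

By (ii) and its dual, we may assume that $\sigma,\tau\in\{\text{low, star}\}$.

**(iii)** *If $\tau\in\{\text{low, star}\}$, we can change $\sigma$ from star to low, keeping $\tau$.*

We have $a_i\to_S b_1\to_S a_j$ for all $i,j$ and all finite $S$. Delete $b_1$ from the system and apply Lemma 4.

By (iii) and its dual we reach type (low, low). A system of this type is linear, which proves Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

All drawings below have piecewise smooth arcs, and every bounded set meets only finitely many vertices and arcs.

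Consider a piecewise smooth simple closed curve $\gamma$ that avoids the vertices and meets the arcs only in finitely many crossings. Call $\gamma$ *split* if it is the union of two intervals $\gamma^{\rm out}$ and $\gamma^{\rm in}$ such that every crossing on $\gamma^{\rm out}$ is directed outwards and every crossing on $\gamma^{\rm in}$ is directed inwards.

**Lemma 8.** *Let $R$ be a ray and $A$ an anti-ray in a plane digraph, with $R\cap A=\emptyset$. There is a bounded set $Y$ such that, for every split curve $\gamma$ with $Y$ in its interior, $R$ misses $\gamma^{\rm in}$ and $A$ misses $\gamma^{\rm out}$.*

*Proof.* Take a closed disc containing both roots. Let $p$ and $q$ be the last points of $R$ and $A$ in this disc. Let $Y$ consist of the disc and the initial pieces of $R$ and $A$ up to these points.

Follow $A$ from infinity to $q$, then the straight segment to $p$, and then $R$. This is a simple directed curve $\Lambda$ tending to infinity in both directions. By the Jordan curve theorem on the sphere, it divides the plane into a left side and a right side.

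Traversing $\gamma$ anticlockwise, we pass from right to left at each outward crossing of $\Lambda$, and from left to right at each inward crossing. So these crossings alternate, and each of $\gamma^{\rm out},\gamma^{\rm in}$ contains at most one. But $R$ must cross outwards and $A$ must cross inwards. There can be no further crossing. ∎

**The cylinder contains no subdivided $\mathbf H$.** Draw $\mathbf C$ with $x_i$ at angle $\theta_i$ and $y_i$ at angle $-\theta_i$, where $0<\theta_1<\theta_2<\dots<\pi$. Draw the $t$-th rung on the circle of radius $t$, with the rungs $y_nx_n$ passing through angle $\pi$.

Let $R$ be a ray and $A$ an anti-ray disjoint from it. Take a semicircle just outside $Z_n$ in the upper half-plane and a semicircle just inside $Z_n$ in the lower half-plane, and join them along the horizontal axis. The resulting curve is split. The ray columns and the rung $x_1y_1$ of $Z_n$ cross it outwards, while the anti-ray columns and the rung $y_nx_n$ cross it inwards. Exchanging "inside" and "outside" gives a split curve that these two rungs cross in the opposite directions. By Lemma 8, for large $n$ neither $R$ nor $A$ uses either rung.

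Thus each of $R$ and $A$ has a tail within one half-plane. The lower half-plane contains no ray, and in the upper one every rung decreases the column index. So $R$ has a tail in a column $x_i$. Dually, $A$ has a tail in a column $y_j$.

Two disjoint rays of $\mathbf C-A$ therefore have tails in columns $x_i$ and $x_k$ with $i<k$. A path from $x_i$ to $x_k$ must use some rung $y_nx_n$, having first met all of $y_1,\dots,y_n$. If it avoids $Z_1\cup\dots\cup Z_N$ for a sufficiently large fixed $N$, it meets $A$. Hence no two disjoint rays are equivalent in $\mathbf C-A$.

It follows that $\mathbf C-A$ contains no subdivided $\mathbf Q$. Since $x_1$ and $x_2$ are equivalent in $\mathbf H-y_1$, it also follows that $\mathbf C$ contains no subdivided $\mathbf H$.

**The half-grid contains no subdivided $\mathbf C$.** Draw $\mathbf H$ with vertical columns at unit spacing, in the order $\dots,x_2,x_1,y_1,y_2,\dots$, and with the $t$-th rung at height $t$. Every vertex can be joined to the empty lower half-plane by a segment meeting only finitely many arcs. So no vertex is surrounded by infinitely many disjoint cycles.

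Suppose $\mathbf H$ contains a subdivided $\mathbf C$, and consider its cycle $Z_n$ for $n\ge3$. Ignoring directions, deleting $Z_n$ from the subdivision leaves a finite connected part containing $Z_1$ and an infinite connected part. Both are joined to $Z_n$ along $x_1$, $x_2$ and $y_1$. They lie on different sides of $Z_n$: otherwise a new vertex on the other side, joined to these three columns on $Z_n$, would create a planar graph with a $K_{3,3}$ minor. The infinite part lies outside. So every $Z_n$ with $n\ge 3$ surrounds $Z_1$, a contradiction. ∎

## 7. Proof of Theorem 3

Hamann and Heuer [7, Theorem 4.1] used planarity to force every ray to meet every anti-ray. We use it to confine every disjoint ray and anti-ray to a common bundle of finite width.

### Construction

We work on the cylinder $(\mathbb R/\mathbb Z)\times[0,\infty)$, with coordinates $\theta$ and *height* $h$. Embed it in the plane with angle $2\pi\theta$ and radius $h+1$. Choose $0=s_0<s_1<s_2<\cdots$ tending to $1$. For each $n\ge1$ choose numbers
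$$s_{n-1}<\ell_{n,1}<\dots<\ell_{n,n}<m_{n,1}<\dots<m_{n,n}<u_{n,1}<\dots<u_{n,n}<s_n .$$
Let $z(\alpha,\beta)$ be the zigzag curve $\theta=f(h)\bmod 1$, where $f$ equals $\alpha$ at even integers, equals $\beta$ at odd integers, and is linear in between. For $1\le k\le n$ define:

* $R_{n,k}$ to be the vertical curve $\theta=m_{n,k}$, $h\ge2n$, directed upwards;
* $A_{n,k}$ to be the part of $z(u_{n,k},\,\ell_{n,k}+1)$ with $h\ge2n$, directed downwards.

We also use auxiliary curves, which are not part of the digraph. For $j\ge0$, let $v_j$ be the vertical curve $\theta=s_j$, and let $w_j=z(s_j,s_j+1)$. The components of the complement of $\bigcup_jv_j$ are the open strips $V_n$ between $v_{n-1}$ and $v_n$. The components of the complement of $\bigcup_jw_j$ are the open zigzag strips $W_n$ between $w_{n-1}$ and $w_n$.

We have $R_{n,k}\subseteq V_n$ and $A_{n,k}\subseteq W_n$. The curves $R_{n,k}$ are pairwise disjoint, and so are the curves $A_{n,k}$. Between consecutive integer heights, $A_{n,k}$ sweeps the interval $[u_{n,k},\ell_{n,k}+1]$. Consequently:

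* $A_{n,k}$ misses every $R_{n,k'}$;
* for $n'\ne n$, it crosses each $R_{n',k'}$ exactly once between any two consecutive integer heights that are at least $2\max(n,n')$.

Join the root of $A_{n,k}$ to the root of $R_{n,n+1-k}$ by a directed *link*. Draw these $n$ links nested and disjoint, just below height $2n$, within the open set $V_n\cap W_n\cap\{h>2n-1\}$. They meet no other curves.

Let $D_0$ be the plane digraph whose vertices are the roots and the crossing points of the curves $R_{n,k}$ and $A_{n,k}$. Its arcs are the links and the directed pieces of these curves between consecutive vertices. Only finitely many vertices and arcs meet any bounded set.

The links give $n$ disjoint double rays for every $n$. Since $A_{n,k}$ meets $R_{n',k'}$ infinitely often whenever $n\neq n'$, all their tails lie in one end. So $D_0$ has property 1.

### Disjoint rays and anti-rays are confined

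For integers $j,t\ge0$, the parts of $v_j$ and $w_j$ between heights $t$ and $t+1$ form a simple closed curve $\gamma_{j,t}$ going once around the cylinder. It avoids all vertices. We claim that it is split, with its $w_j$-part as $\gamma^{\rm out}$ and its $v_j$-part as $\gamma^{\rm in}$.

Cut this part of the cylinder along $v_j$, obtaining the rectangle $[s_j,s_j+1]\times[t,t+1]$. The $w_j$-part is a diagonal, and the triangle below it is inside $\gamma_{j,t}$. The diagonal is crossed only by curves $R_{n,k}$, which go upwards and hence outwards.

The $v_j$-part is crossed only by curves $A_{n,k}$. If $t$ is even, they travel leftwards, so they enter the rectangle through its right side. That side bounds the lower triangle, so they cross inwards. The case of odd $t$ is the mirror image. This proves the claim.

Now let $R$ be any ray of $D_0$ and $A$ any anti-ray disjoint from it. For all large $t$, the set $Y$ of Lemma 8 lies inside $\gamma_{j,t}$ for every $j$. So above some height, $R$ misses all the $v_j$ and $A$ misses all the $w_j$. Thus $R$ has a tail in some $V_n$, and $A$ has a tail in some $W_{n'}$.

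We show that $n=n'$. Lift the tail of $A$ to $\mathbb R\times[0,\infty)$ so that its points at even heights have $\theta\in(s_{n'-1},s_{n'})$. Its points at odd heights then have $\theta\in(s_{n'-1}+1,s_{n'}+1)$. If $n\ne n'$, one lift of the strip $V_n$ lies between these two intervals. The lifted tail of $A$ tends to infinity in height, so it has subarcs crossing this strip from side to side above any given height. The corresponding lift of the tail of $R$ runs to infinity inside the strip. The two curves must meet, contradicting the disjointness of $R$ and $A$ in a plane digraph.

### Counting

At most $n$ disjoint rays of $D_0$ have tails in $V_n$. Indeed, there are no vertices at odd integer heights, and each such ray must pass upwards through every sufficiently large odd height inside $V_n$. Exactly $n$ arcs do so, one on each $R_{n,k}$.

Fix an anti-ray $A$. If $D_0-A$ contains a ray at all, then $A$ has a tail in a unique $W_n$, and every ray of $D_0-A$ has a tail in $V_n$. So $D_0-A$ contains at most $n$ disjoint rays, which is property 2.

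Finally, split each vertex $v$ of $D_0$ into an arc $v^-v^+$, with the in-arcs of $v$ ending at $v^-$ and its out-arcs starting at $v^+$. At a crossing, the two in-arcs are consecutive around the vertex. So the resulting digraph $D$ is planar, and it has maximum total degree $3$. Up to deleting roots, the lines of $D$ correspond to those of $D_0$, and the correspondence preserves disjointness and equivalence. Hence $D$ has both properties. ∎
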